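\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{ex}[definition]{Example}
}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem*{defA}{Definition A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Mreg}{M_{\mathrm{reg}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
{\Large\bf Hamiltonian bisections and the Poisson groupoids\\[3pt] of an almost regular Poisson manifold}
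\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Androulidakis and Zambon proved that an almost regular Poisson manifold has two holonomy groupoids which are Poisson groupoids in duality, that one of them is a regular Poisson manifold, and that they are related by an anti-Poisson morphism. We give a short and elementary proof. We write down a bivector at the units and translate it by bisections coming from Hamiltonian flows. The same bisections define the morphism. The argument uses neither the integration theorem for Lie bialgebroids nor a passage to simply connected covers.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $(M,\pi)$ be a Poisson manifold, and write $\sharp\alpha=\pi(\alpha,\cdot)$. Its symplectic foliation is encoded by the module of vector fields
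$$\cF:=\sharp(\Omega^1_c(M)),$$
which has a holonomy groupoid $H(\cF)$ \cite{AS}. Androulidakis and Zambon \cite{AZ} studied the case in which $H(\cF)$ is smooth, and showed that it then carries a regular Poisson structure mapping onto $\pi$. The purpose of this note is to prove their main results by a simpler method.

\paragraph{\underline{Almost regular Poisson manifolds}}
The following definition and characterization are from \cite{AZ}. We denote by $\Mreg$ the open set on which the rank of $\pi$ is largest.

\begin{defA}
$(M,\pi)$ is \emph{almost regular} if the $C^\infty(M)$-module $\cF$ is isomorphic to the module of compactly supported sections of a vector bundle.
\end{defA}

\begin{thmB}
$(M,\pi)$ is almost regular exactly when $\Mreg$ is dense and the bundle $\sharp(T^*M)|_{\Mreg}$ extends to a subbundle $D\subset TM$. Such a $D$ is unique and involutive, and its leaves are Poisson submanifolds.
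\end{thmB}

\paragraph{\underline{The two Poisson groupoids}}
Both $D$ and $D^*$ are Lie algebroids, integrated by $H(D)$ and $H(\cF)$ respectively. The main theorem of \cite{AZ} is the case $G=H(\cF)$ of the next statement.

\begin{thmC}
Let $(M,\pi)$ be almost regular, and let $G$ be any Lie groupoid integrating $D^*$.
\begin{enumerate}
\item[i)] $G$ and $H(D)$ have canonical Poisson groupoid structures, with Lie bialgebroids $(D^*,D)$ and $(D,D^*)$. In particular they are dual to each other. Their target maps induce $\pi$ and $-\pi$ on $M$.
\item[ii)] The map $\sharp\colon D^*\to D$ integrates to a Lie groupoid morphism $G\to H(D)$, which is anti-Poisson.
\item[iii)] The Poisson structure of $G$ is regular. Its symplectic leaves are the restrictions $G|_P$ to the leaves $P$ of $D$, and $G|_P$ is a symplectic groupoid for $(P,\pi|_P)$.
\end{enumerate}
\end{thmC}

\paragraph{\underline{The argument}}
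The map $(\bt,\bs)\colon G\to M\times M$ is an immersion on a dense open set. Hence there is at most one bivector field $\Pi$ on $G$ which it maps to $(\pi,-\pi)$, and such a $\Pi$ inherits the Poisson groupoid axioms from $M\times M$ (\S\ref{sec:lifts}). The difficulty is to find a $\Pi$ which is smooth over the singular points of $\pi$. In \S\ref{sec:constr} we obtain it from the formula
$$\Pi_{b(x)}=(L_b)_*\Big(\sum_i v_i\wedge\theta^i-\pi_x\Big).$$
Here $\{v_i\}$ and $\{\theta^i\}$ are dual bases of $D_x$ and $D^*_x$, and $L_b$ is left translation by a product $b$ of bisections $\exp(df)$. Regularity can be read off from this formula. The morphism to $H(D)$ is obtained by replacing each factor $\exp(df)$ with $\exp(\sharp df)$.

\paragraph{\underline{Earlier work}}
The proof in \cite{AZ} applies the Mackenzie--Xu integration theorem \cite{MX2} to the source-simply connected cover of $H(\cF)$, describes $H(\cF)$ as a quotient of that cover, and shows that the Poisson structure descends. For iii) it uses the uniqueness part of \cite{MX2}. For ii) it integrates a morphism of Lie bialgebroids and applies an extension theorem of Debord \cite{De}. None of these steps is needed here. We do keep the starting point of \cite{AZ}, Debord's theorem that $H(\cF)$ is a Lie groupoid, but only in order to know that $H(\cF)$ is one of the groupoids $G$ of Theorem C.

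Several of our ingredients are known. The generic injectivity of $d(\bt,\bs)$ is the key to the descent argument in \cite{AZ}. Garmendia and Miranda \cite{GM} point out that source and target determine $\Pi$, and they compute it along the units and in examples, taking its existence in general from \cite{MX2,AZ}. The factorization of $\sharp$ used in \S\ref{sec:areg} also appears in \cite{GM}. In special cases, smoothness across the singular set has been checked on blow-ups, see \cite{GL} for log symplectic manifolds and \cite{Ma} for complex surfaces.

It is classical that Lagrangian bisections of a symplectic groupoid act by symplectomorphisms \cite{CDW,Xu}. Our point is that this invariance can serve to \emph{define} $\Pi$. The charts we use are those of \cite{AS}, with Hamiltonian generators. The bivector field on $H(D)$ is that of Liu and Xu \cite{LX}. Finally, the morphism $H(\cF)\to H(D)$, without its Poisson property, is also an instance of the functoriality of holonomy groupoids \cite{GV}.

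\paragraph{Conventions:}
As in \cite{AZ}, Lie groupoids have connected Hausdorff source fibers, but need not be Hausdorff. The product $gh$ is defined when $\bs(g)=\bt(h)$, and we identify $M$ with the set of units $1_x$. The Lie algebroid is $A=\ker(d\bs)|_M$, with anchor $\rho=d\bt$ and the bracket of right-invariant vector fields. ``By density'' refers to the fact that a continuous section of a vector bundle which vanishes on a dense set is zero. This fact is local, so it holds on non-Hausdorff manifolds too.

\section{Almost regular Poisson structures}\label{sec:areg}

In this section we prove Theorem B and introduce the objects appearing in Theorem C.

\subsection{The distribution \texorpdfstring{$D$}{D}}

\begin{proof}[Proof of Theorem B]
``$\Rightarrow$'' Let $\cF\cong\Gamma_c(A)$. The module maps $\Omega^1_c(M)\to\cF\hookrightarrow\Gamma_c(TM)$ come from bundle maps, so $\sharp=\rho\circ q$, where $q\colon T^*M\to A$ is onto and $\rho\colon A\to TM$ is injective on compactly supported sections. On the dense open set where $\rho$ has locally constant rank, $\ker\rho$ is a subbundle without nonzero compactly supported sections, so it is zero. As $\sharp$ and $\rho$ have the same rank, $\Mreg$ is the set where $\rho$ is injective, and it is dense. Over $\Mreg$, skew-symmetry gives $\sharp(T^*M)=(\ker\sharp)^\circ=(\ker q)^\circ$. So we can take $D=(\ker q)^\circ$.

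``$\Leftarrow$'' By density $\pi\in\Gamma(\wedge^2D)$. Hence $\sharp$ is the restriction $T^*M\to D^*$ followed by a bundle map $D^*\to D$, which we also denote by $\sharp$. The latter is bijective over $\Mreg$, so it is injective on sections and gives $\Gamma_c(D^*)\cong\cF$.

Uniqueness and involutivity of $D$ hold over $\Mreg$, hence everywhere by density. The leaves of $D$ are Poisson submanifolds because $\pi\in\Gamma(\wedge^2D)$.
\end{proof}

\subsection{Lie algebroids and holonomy groupoids}\label{subsec:hol}

The bundle $D$ is a Lie algebroid whose anchor is the inclusion. The cotangent Lie algebroids of the leaves of $D$ make $D^*$ a Lie algebroid with anchor $\sharp$. Both are \emph{almost injective}, meaning that the anchor is injective over a dense open set.

\begin{remark}\label{rem:anchor}
Anchors preserve brackets, so the bracket of an almost injective Lie algebroid is determined by its anchor.
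\end{remark}

We use the following two facts about holonomy groupoids.
\begin{itemize}
\item If $A$ is almost injective, the holonomy groupoid of $\rho(\Gamma_c(A))$ is a Lie groupoid with Lie algebroid $A$ (\cite{De}, \cite[Prop.~3.9]{AS}). Thus $H(\cF)$ integrates $D^*$.
\item $H(D)$ is a Lie groupoid with Lie algebroid $D$. Its arrows are the paths in the leaves of $D$, where two paths with the same endpoints are identified if they induce the same holonomy germ between the local leaf spaces \cite[Ch.~5]{MM}.
\end{itemize}

\section{Lifting a Poisson structure to a groupoid}\label{sec:lifts}

Here we show that, in the almost injective case, the Poisson groupoid axioms follow from a single linear condition on a bivector field.

\subsection{Poisson groupoids}

A \emph{Poisson groupoid} \cite{We} is a Lie groupoid $G$ with a Poisson structure $\Pi$ for which $\Gr:=\{(g,h,gh)\}$ is coisotropic in $(G^3,(\Pi,\Pi,-\Pi))$. The units are then coisotropic, so their conormal bundle is a Lie algebroid with anchor $\Pi^\sharp$. We identify $\xi\in A^*$ with the conormal covector whose restriction to $A$ is $-\xi$.\footnote{This choice reproduces the signs of \cite{AZ}. With the opposite choice, both Poisson structures in Theorem C are replaced by their negatives.} This makes $A^*$ a Lie algebroid, whose anchor we denote by $\rho_*$. The pair $(A,A^*)$ is the \emph{Lie bialgebroid} of $(G,\Pi)$ \cite{MX1}.

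\subsection{Lifts}

Let $G\rightrightarrows M$ be a Lie groupoid, let $\pi$ be any Poisson structure on $M$, and put $\phi:=(\bt,\bs)\colon G\to M\times M$.

\begin{definition}
A bivector at $g\in G$ \emph{lifts $\pi$} if $d_g\phi$ maps it to the product bivector $(\pi,-\pi)$ at $\phi(g)$. A \emph{lift of $\pi$} is a smooth bivector field with this property at each point.
\end{definition}

\begin{prop}\label{prop:lift}
Assume that the Lie algebroid $A$ of $G$ is almost injective.
\begin{enumerate}
\item[i)] On any open subset of $G$ there is at most one lift of $\pi$.
\item[ii)] If $\Pi$ is a lift of $\pi$ on all of $G$, then $(G,\Pi)$ is a Poisson groupoid, and
\begin{equation}\label{eq:anchor}
\rho_*\circ\rho^*=-\sharp .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_0$ be a dense open set over which $\rho$ is injective. The kernel of $d_g\phi$ is the right translate of $\ker\rho_{\bt(g)}$. So $\phi$ is an immersion on $G_0:=\bt^{-1}(M_0)$, which is dense because $\bt$ is an open map. The difference of two lifts is mapped to zero by $d\phi$, and so is the Schouten bracket $[\Pi,\Pi]$ of a lift. Both therefore vanish on $G_0$, and everywhere by density. This proves i) and shows that $\Pi$ is Poisson.

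The map $\phi^3\colon G^3\to M^6$ relates $(\Pi,\Pi,-\Pi)$ to $(\pi,-\pi,\pi,-\pi,-\pi,\pi)$, and it sends $\Gr$ into
$$C:=\{(x,y,y,z,x,z): x,y,z\in M\}.$$
This is a product of three diagonals in $(M,\pi)\times(M,-\pi)$, so it is coisotropic. Consider a point $(g,h,gh)$ with $g\in G_0$. Such points are dense in $\Gr$. If $d\phi^3$ maps a tangent vector $(X,Y,Z)$ at this point into $TC$, then $X$ and $Y$ are composable in $TG$ and $d\phi(Z)=d\phi(X\cdot Y)$. As $gh\in G_0$, we get $Z=X\cdot Y$. So $T\Gr=(d\phi^3)^{-1}(TC)$ at this point, and every covector conormal to $\Gr$ is the pullback of one conormal to $C$. Hence $(\Pi,\Pi,-\Pi)$ vanishes on pairs of such covectors. By density $\Gr$ is coisotropic.

Finally, let $\alpha\in T^*_xM$. At $1_x$, the covector $\bs^*\alpha-\bt^*\alpha$ is conormal to $M$ and restricts to $-\rho^*\alpha$ on $A$. Its image under $\Pi^\sharp$ is therefore $\rho_*\rho^*\alpha$. This vector is tangent to $M$, so it equals its image under $d\bs$, which is $-\sharp\alpha$ since $\Pi$ lifts $\pi$.
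\end{proof}

\section{Construction of the two Poisson groupoids}\label{sec:constr}

In this section we prove Theorem C. Throughout, $(M,\pi)$ is almost regular, $r$ is the rank of $D$, and $G$ is a Lie groupoid integrating $D^*$.

\subsection{Hamiltonian bisections}

A \emph{bisection} of a Lie groupoid is a section $b$ of $\bs$ such that $\bar b:=\bt\circ b$ is a diffeomorphism of $M$. It acts on the groupoid by the diffeomorphism $L_b(g)=b(\bt(g))\,g$, which satisfies
\begin{equation}\label{eq:Lb}
L_b(1_x)=b(x),\qquad \phi\circ L_b=(\bar b\times\id)\circ\phi .
\end{equation}
Bisections form a group, with $L_{bb'}=L_b\circ L_{b'}$. A compactly supported section $a$ of the Lie algebroid defines a complete\footnote{Integral curves lie in the source fibers, which are Hausdorff, so they are unique. Those starting at units exist for a uniform time, because $a$ has compact support. All others are right translates of these.} right-invariant vector field. Its time-one flow is $L_{\exp(a)}$ for a bisection $\exp(a)$, and $\overline{\exp(a)}$ is the time-one flow of $\rho(a)$.

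For $f\in C_c^\infty(M)$ let $e_f:=\exp(df|_D)$, a bisection of $G$, and let $\cB$ be the group generated by all the $e_f$. For $b\in\cB$ the map $\bar b$ is a composition of Hamiltonian flows. So it preserves $\pi$ and each leaf of $D$.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item[i)] Let $b\in\cB$ and $x\in M$. Choose $f_1,\dots,f_r\in C^\infty_c(M)$ whose differentials give a basis of $D^*$ at $\bar b(x)$. For $u\in\RR^r$ put $f_u=\sum_i u_if_i$ and $b_u=e_{f_u}b\in\cB$. Then
$$\chi\colon\RR^r\times M\to G,\qquad \chi(u,y)=b_u(y)$$
is a diffeomorphism from a neighbourhood of $(0,x)$ onto one of $b(x)$.
\item[ii)] Every element of $G$ has the form $b(x)$ with $b\in\cB$ and $x\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The map $\chi$ is smooth and $\bs(\chi(u,y))=y$. The vectors $\partial_{u_i}\chi(0,x)$ are the right translates of the $df_i|_D$, so they form a basis of $\ker d_{b(x)}\bs$. Apply the inverse function theorem.

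ii) By i), the $\cB$-orbit of each unit is open in its source fiber. The orbit of any $g$ is the right translate of the orbit of $1_{\bt(g)}$, so it is open in its source fiber too. Being connected, each source fiber is a single orbit.
\end{proof}

\subsection{The Poisson structures}

At a unit we have $T_{1_x}G=D_x^*\oplus T_xM$, with $d\bs(\theta+v)=v$ and $d\bt(\theta+v)=\sharp\theta+v$. Take a basis $v_1,\dots,v_r$ of $D_x\subset T_xM$ and the dual basis $\theta^1,\dots,\theta^r$ of $D_x^*$, and set
\begin{equation}\label{eq:Lambda}
\Lambda_x:=\sum_i v_i\wedge\theta^i-\pi_x\;\in\;\wedge^2T_{1_x}G .
\end{equation}
This bivector is independent of the basis and depends smoothly on $x$.

\begin{thm}\label{thm:Pi}
There is a unique lift $\Pi$ of $\pi$ to $G$. It satisfies
\begin{equation}\label{eq:Pi}
\Pi_{b(x)}=(L_b)_*\Lambda_x\qquad\text{for all }b\in\cB,\ x\in M,
\end{equation}
and it makes $G$ a Poisson groupoid with Lie bialgebroid $(D^*,D)$.
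\end{thm}

\begin{proof}
For $\alpha,\beta\in T_x^*M$ we have $\sum_i\alpha(v_i)\,\beta(\sharp\theta^i)=\pi(\alpha,\beta)$, because $\sum_i\alpha(v_i)\theta^i=\alpha|_D$. Hence
\begin{align*}
\Lambda_x(\bs^*\alpha,\bs^*\beta)&=-\pi(\alpha,\beta),\\
\Lambda_x(\bs^*\alpha,\bt^*\beta)&=\pi(\alpha,\beta)-\pi(\alpha,\beta)=0,\\
\Lambda_x(\bt^*\alpha,\bt^*\beta)&=\pi(\alpha,\beta)-\pi(\beta,\alpha)-\pi(\alpha,\beta)=\pi(\alpha,\beta).
\end{align*}
So $\Lambda_x$ lifts $\pi$. For every $b\in\cB$ the bivector $(L_b)_*\Lambda_x$ lifts $\pi$ as well, by \eqref{eq:Lb} and because $\bar b$ preserves $\pi$. In a chart $\chi$ from Lemma \ref{lem:chart}, the assignment
$$\chi(u,y)\longmapsto (L_{b_u})_*\Lambda_y$$
is smooth in $(u,y)$, so it is a lift of $\pi$ near $b(x)$. These charts cover $G$, and the local lifts agree on overlaps by Prop.~\ref{prop:lift} i). We obtain a unique lift $\Pi$ on $G$, and setting $(u,y)=(0,x)$ gives \eqref{eq:Pi}.

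By Prop.~\ref{prop:lift} ii), $(G,\Pi)$ is a Poisson groupoid. Its anchor is $\rho=\sharp$, so $\rho^*=-\sharp\colon T^*M\to D$ and \eqref{eq:anchor} reads $\rho_*\circ\sharp=\sharp$. Thus $\rho_*\colon D\to TM$ is the inclusion over $\Mreg$, and everywhere by density. By Remark \ref{rem:anchor}, the dual Lie algebroid is $D$.
\end{proof}

On $H(D)$, let $\overrightarrow{\pi}$ be the right-invariant extension of $\pi\in\Gamma(\wedge^2D)$, and let $\overleftarrow{\pi}$ be its image under inversion.

\begin{prop}\label{prop:HD}
The bivector field $\Pi^D:=\overleftarrow{\pi}-\overrightarrow{\pi}$ is a lift of $-\pi$. It makes $H(D)$ a Poisson groupoid with Lie bialgebroid $(D,D^*)$.
\end{prop}

\begin{proof}
The map $\phi$ sends $\overrightarrow{\pi}$ to $(\pi,0)$ and $\overleftarrow{\pi}$ to $(0,\pi)$, so Prop.~\ref{prop:lift} applies with $-\pi$ in place of $\pi$. Now $\rho^*\alpha=\alpha|_D$, and \eqref{eq:anchor} gives $\rho_*(\alpha|_D)=\sharp\alpha$. By Remark \ref{rem:anchor}, the dual Lie algebroid is $D^*$.
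\end{proof}

This proves Theorem C i). Part iii) is a consequence of formula \eqref{eq:Pi}.

\begin{cor}\label{cor:regular}
$\Pi$ has constant rank $2r$. Its symplectic leaves are the groupoids $G|_P$, for $P$ a leaf of $D$, and $G|_P$ is a symplectic groupoid for $(P,\pi|_P)$.
\end{cor}

\begin{proof}
The bivector $\Lambda_x$ lies in $\wedge^2(D_x^*\oplus D_x)$ and is nondegenerate there, since its matrix in the basis $(\theta^i,v_i)$ is $\left(\begin{smallmatrix}0&-I\\ I&-\pi\end{smallmatrix}\right)$. So its image is $(d\bs)^{-1}(D_x)$. As $\bs\circ L_b=\bs$, formula \eqref{eq:Pi} shows that the image of $\Pi^\sharp$ is $(d\bs)^{-1}(D)$ everywhere. The source fibers are connected, so the symplectic leaves are the sets $\bs^{-1}(P)$. By Lemma \ref{lem:chart} ii), the source and target of an arrow lie in the same leaf of $D$, so $\bs^{-1}(P)=G|_P$.

The tangent space of the multiplication graph of $G|_P$ is $T\Gr\cap T(G|_P)^3$. Each of its conormal covectors in $(G|_P)^3$ therefore extends to a covector conormal to $\Gr$, so this graph is coisotropic. It has dimension $3r$, half that of $(G|_P)^3$, so it is Lagrangian. The target map is Poisson onto $(P,\pi|_P)$ because $\Pi$ lifts $\pi$.
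\end{proof}

\subsection{The morphism}

It remains to prove Theorem C ii).

\begin{prop}\label{prop:morphism}
There is an anti-Poisson Lie groupoid morphism $\Psi\colon G\to H(D)$ which integrates $\sharp\colon D^*\to D$.
\end{prop}

\begin{proof}
Let $c_f:=\exp(\sharp df)$, a bisection of $H(D)$, and let $\widetilde\cB$ be the group generated by the pairs $(e_f,c_f)$. It projects onto $\cB$, and $\bar b=\bar c$ for all $(b,c)\in\widetilde\cB$.

The holonomy of the arrow $c(x)$ is the germ induced by $\bar c$ between the local leaf spaces of $D$ at $x$ and $\bar c(x)$. Indeed, $c_f(x)$ is the class of the flow line of $\sharp df$ starting at $x$, and for short times this flow moves points within their plaques. Subdividing the time interval gives the assertion for $c_f$, and it passes to products and inverses.

\smallskip
{\bf Claim:} \emph{If $(b,c)\in\widetilde\cB$ and $b(x)=1_x$, then $c(x)=1_x$.}

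Fix a foliated chart of $D$ around $x$. By Lemma \ref{lem:chart} i) for the unit bisection, every arrow of $G$ near $1_x$ is $e_{f_u}(y)$ with $(u,y)$ near $(0,x)$. Its source and target are joined by a flow line of $\sharp df_u$ inside the chart, so they lie in the same plaque. This applies to $b(y)$ for all $y$ near $x$. Hence $\bar c=\bar b$ induces the identity germ on the local leaf space, which means that $c(x)=1_x$. \hfill$\bigtriangleup$

\smallskip
Suppose that $(b,c),(b',c')\in\widetilde\cB$ and $b(x)=b'(x)$. The claim, applied to $(b^{-1}b',c^{-1}c')$, gives $c(x)=c'(x)$. By Lemma \ref{lem:chart} ii) we may therefore define
$$\Psi(b(x)):=c(x),\qquad (b,c)\in\widetilde\cB,\ x\in M.$$
Clearly $\phi\circ\Psi=\phi$. The map $\Psi$ is smooth, since $\Psi(\chi(u,y))=(c_{f_u}c)(y)$. It preserves products, since any composable pair can be written as $b(\bar{b}'(x))$, $b'(x)$, with product $(bb')(x)$, and the same formula holds in $H(D)$.

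The induced map $D^*\to D$ commutes with the anchors, so it is $\sharp$. Finally, both $\Psi_*\Pi_g$ and $-\Pi^D_{\Psi(g)}$ lift $\pi$. The anchor of $D$ is injective, so $\phi$ is an immersion on all of $H(D)$, and these two bivectors are equal.
\end{proof}

\subsection{An example}

\begin{ex}
Let $\pi=x\,\partial_x\wedge\partial_y$ on $\RR^2$, so that $D=T\RR^2$. Take for $G=\RR^4$ the action groupoid with
$$\bs(u,v,x,y)=(x,y),\qquad \bt(u,v,x,y)=(e^ux,\;y+vx).$$
Its Lie algebroid is $D^*$, with $dx$ and $dy$ corresponding to $\partial_v$ and $-\partial_u$. The lift of $\pi$ is
$$\Pi=\partial_x\wedge\partial_v-\partial_y\wedge\partial_u-x\,\partial_x\wedge\partial_y+v\,\partial_v\wedge\partial_y .$$
At the units $u=v=0$ this is \eqref{eq:Lambda}. It is smooth and nondegenerate on all of $G$, although $(\bt,\bs)$ fails to be an immersion along $x=0$.
\end{ex}

\end{document}
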